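\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quotethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\NN}{\operatorname{N}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Global Finiteness of Walls]{Global Finiteness of the Walls for
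Bridgeland Stability on Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maciocia showed that the walls for a Chern character in a half-plane of
stability conditions on a surface are bounded. We show that in a rational
half-plane they are finite in number, unless the polarization comes from a
cohomology class of the fundamental group whose cube is zero. Their number is
$O(D^{3/2}\log D)$ in the discriminant $D$, and this order is attained. For
tilt stability in dimension at least three, finiteness holds for every
polarized variety. We determine exactly which polarized surfaces admit
infinitely many walls among those which are not of general type, are isogenous
to a product, or have virtually abelian fundamental group.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a smooth complex projective surface with an ample class
$\omega\in\NS(X)$. By the work of Bridgeland \cite{Br} and of Arcara and
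Bertram \cite{AB}, each $\beta\in\NS_\R(X)$ gives a half-plane
$\Pi_{\beta,\omega}$ of stability conditions with parameters
$(\beta+s\omega,t\omega)$, $t>0$. We call the plane \textbf{rational} if
$\beta\in\NS_\Q(X)$. When the Picard number is $1$ there is only one plane, and
it is rational.

Maciocia \cite{Mac} proved that the walls for a Chern character $v$ are nested
semicircles. His main result, \cite[Theorem 3.11]{Mac}, is that they all lie
inside one semicircle (see also Lo and Qin \cite{LQ}). They can therefore
accumulate only at a single boundary point $(b,0)$, and the problem that
remains is to decide whether they do. In a rational plane they do not if $b$ is
rational (see \cite[\S6]{MS}, and \cite{Nay} for effective bounds). For
irrational $b$, Meachan \cite{Mea} and Yanagida and Yoshioka \cite{YY} found
infinitely many walls on abelian surfaces. So the numerical conditions, which
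hardly depend on $X$, cannot settle the matter. On surfaces such as
$\mathbb P^2$ or a K3 surface one can use a strengthened Bogomolov inequality,
but on many surfaces the usual inequality is sharp at every rational slope
\cite[Example 2.12]{LR}. Recently Huang, Jiang, Lahoz and Yang \cite{HJLY}
proved that the Chern degree functions of one object have finitely many
critical points. This holds on abelian surfaces too, so it does not control the
walls for a whole class.

We show that accumulation is obstructed by the fundamental group. If $\omega$
vanishes on $\pi_2(X)$ then it is the pull-back of a unique
$h\in H^2(\pi_1(X),\Q)$. We call $\omega$ \textbf{thin} if this happens and
$h^3=0$ in $H^6(\pi_1(X),\Q)$. Let $D=D(v)$ be the discriminant defined in
\eqref{e:D}. There are no walls unless $D>0$. We prove:

\renewcommand{\thequotethm}{\ref{t:main}}
\begin{quotethm}
Suppose that $\omega$ is not thin and $\beta$ is rational. Then every class $v$
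has finitely many walls in $\Pi_{\beta,\omega}$. If $D>0$ there are at most
$C D^{3/2}\log(2+D)$ of them, where $C$ depends only on $X$, $\omega$ and
$\beta$.
\end{quotethm}

The bound does not involve the rank of $v$, and its order is attained by
Hilbert schemes of points on a K3 surface. The hypothesis holds if $X$ contains
a rational curve or has finite fundamental group. It also holds for every
smooth hyperplane section of every smooth projective threefold. This includes
ample divisors in abelian threefolds, where the Bogomolov inequality is sharp.
In higher dimensions the exception disappears:

\renewcommand{\thequotethm}{\ref{t:higher}}
\begin{quotethm}
On a smooth complex projective variety of dimension at least $3$, every class
has finitely many walls for tilt stability in every rational plane.
\end{quotethm}

For the converse, call $\omega$ \textbf{split} if its pull-back to some finite
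\'etale cover $X'$ equals $a_1\cup a_2+a_3\cup a_4$ with $a_i\in H^1(X',\Q)$. A
split polarization always admits a class with infinitely many walls. For
several families of surfaces nothing else does:

\renewcommand{\thequotethm}{\ref{t:class}}
\begin{quotethm}
Suppose that $X$ is not of general type, or has virtually abelian fundamental
group, or has a product of curves as a finite \'etale cover. Then some class
has infinitely many walls in some rational plane $\Pi_{\beta,\omega}$ if and
only if $\omega$ is split. If $X$ is not of general type, this happens if and
only if $X$ contains no rational curve.
\end{quotethm}

We do not obtain a complete classification for thin polarizations on surfaces
of general type. We show by example that there ``thin'' is not sufficient for
accumulation and ``split'' is not necessary. For irrational $\beta$ we prove
finiteness under a stronger hypothesis (Theorem \ref{t:real}).

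The proof starts from the observation that a small wall produces a stable
bundle of large rank $r$ whose Hermitian--Einstein curvature is within
$O(r^{-1/2})$ of the scalar form $\beta+b\omega$. We use its holonomy to build
a similar bundle on a $6$-manifold which detects $h^3$. The integrality of the
Chern numbers there conflicts with $b$ being a quadratic irrational. The
curvature estimate is a form of Uhlenbeck's small energy estimate \cite{Uhl}.
The passage between almost flat bundles and almost representations goes back to
Connes, Gromov and Moscovici \cite{CGM}; see \cite{Hun}, and \cite{DG} for
Chern classes in that setting. We give proofs because we need constants in the
Hilbert--Schmidt norm which do not depend on the rank. The use of Pell's
equation to produce walls is taken from \cite{YY}.

\section{Stability Conditions and Walls}

\subsection{Numerical invariants}
In this section and the next, $X$ may have any dimension $n\geq2$. Let $\NN(X)$
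be its numerical Grothendieck group. Put $g=\omega^n$ and
$\ch^\alpha=e^{-\alpha}\ch$. We use the linear forms
\[r=\ch_0,\qquad y_s=\frac1g\,\omega^{n-1}\ch_1^{\beta+s\omega},\qquad
z_s=\frac1g\,\omega^{n-2}\ch_2^{\beta+s\omega}.\]
Thus $y_s=y_0-sr$ and $z_s=z_0-sy_0+s^2r/2$. We write
$\bar w=(r,y_0,z_0)(w)\in\R^3$. The \textbf{discriminant}
\begin{equation}\label{e:D}
D(w)=y_s(w)^2-2r(w)z_s(w)
\end{equation}
does not depend on $s$. In the notation of \cite{Mac} it is $r^2F$. We write
$\langle\ ,\ \rangle$ for the symmetric bilinear form with
$\langle w,w\rangle=D(w)$.

When $\beta$ is rational we fix a positive integer $N$ such that $N\beta$ is
integral and every $\bar w$ lies in the lattice
$\Lambda=\Z\oplus\frac1N\Z\oplus\frac1N\Z$. The pairing then takes values in
$N^{-2}\Z$.

\subsection{Walls}
The abelian category $\A_s$ is generated under extensions by the torsion
sheaves, the $\mu_\omega$-stable sheaves with $y_s>0$, and the shifts $E[1]$ of
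the torsion-free $\mu_\omega$-stable sheaves with $y_s\leq0$. Semistability at
$(s,t)$ is defined on $\A_s$ by the slope
\[\nu_{s,t}=\frac{z_s-t^2r/2}{y_s},\]
which is $+\infty$ when $y_s=0$. This is Bridgeland stability if $n=2$, and the
tilt stability of \cite{BMT} if $n\geq3$.

\begin{dfn}
Suppose that $a,a'\in\A_s$ are semistable at $(s,t)$ with the same finite
slope, that their classes satisfy $w+w'=v$, and that $\bar w$ and $\bar w'$ are
linearly independent. The curve along which $w$ and $w'$ have equal slope is
then a \textbf{wall} for $v$, \textbf{defined} by $w$.
\end{dfn}

A wall depends only on the span of $\bar v$ and $\bar w$. We ignore the
vertical line $y_s(v)=0$. We use three standard facts; see
\cite[Appendix B]{BMS} for real parameters and arbitrary $n$.
\begin{itemize}
\item[(S1)] Semistable objects and torsion-free $\mu_\omega$-semistable sheaves
have $D\geq0$. If $n=2$, there is a constant $c_\omega$ such that objects
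semistable at $(s,t)$ satisfy $c_1^2-2r\ch_2+c_\omega y_s^2\geq0$
(\cite[Theorem 3.5]{BMS}, \cite[Theorem 6.13]{MS}).
\item[(S2)] The objects $a$ and $a'$ lie in the heart and are semistable at
every point of the wall (\cite[Lemma 4.3]{BMS}, \cite[Proposition 6.22]{MS}).
\item[(S3)] Let $E$ be a $\mu_\omega$-stable vector bundle with $D(E)=0$. Then
$E$ is semistable wherever $y_s(E)>0$, and $E[1]$ is semistable wherever
$y_s(E)<0$ (\cite[Proposition 7.4.1]{BMT}, \cite[Corollary 3.11]{BMS}).
\end{itemize}

\section{Numerical Constraints}

\subsection{The critical ray}
Fix $v$ and put $x=r(v)$ and $D=D(v)$. The first lemma is essentially
\cite[Corollary 2.8]{Mac}. We include a proof which covers all ranks.

\begin{lemma}\label{l:ray}
If $v$ has a wall then $D>0$, and there is a unique $b\in\R$ with
\begin{equation}\label{e:b}
z_b(v)=0,\qquad y_b(v)=\sqrt D.
\end{equation}
Every wall meets the ray $s=b$. If $w$ defines a wall then
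$0\leq\langle v,w\rangle\leq D$.
\end{lemma}

\begin{proof}
Let $\nu$ be the common slope of $w$ and $w'$ at $(s,t)$. Their span is the
plane $z_s=t^2r/2+\nu y_s$, and the wall is the semicircle with centre
$c=s+\nu$ and radius $R=\sqrt{t^2+\nu^2}$. Substitution shows that on this
plane
\[D(\,\cdot\,)=y_{c-R}\,y_{c+R},\qquad z_{c\mp R}=\pm R\,y_{c\mp R}.\]
The form $y_s$ is a positive combination of the two forms $y_{c\pm R}$. So by
(S1) both are non-negative on $w$ and on $w'$. Neither vanishes on the whole
plane, so both are positive on $v$. Hence $D>0$, and $\langle v,w\rangle$ and
$\langle v,w'\rangle$ are non-negative with sum $D$. Also $z_s(v)$ changes sign
on $(c-R,c+R)$, where $y_s(v)>0$. Its zero satisfies \eqref{e:b}. Finally, $b$
is determined by the second equation of \eqref{e:b} if $x\neq0$ and by the
first if $x=0$.
\end{proof}

\begin{notation}
From now on we assume that $D>0$ and that \eqref{e:b} has a solution $b$.
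Twisting by a multiple of $\omega$ translates the walls, so we may assume that
$0\leq b<1$. We put $\theta=\beta+b\omega$, $y=y_b$ and $z=z_b$. Then
\[\langle v,w\rangle=\sqrt D\,y(w)-xz(w).\]
If $\beta$ is rational, then $b$ is irrational exactly when $\sqrt D$ is, and
in that case $x\neq0$.

Unless we say otherwise, $C$ denotes a positive constant which depends only on
$X$, $\omega$ and $\beta$. We write $A\preceq B$ for $A\leq C(1+D)^CB$.
\end{notation}

We next replace the destabilizing objects by sheaves.

\begin{dfn}
A \textbf{witness} for $v$ is a torsion-free $\mu_\omega$-stable sheaf $E$ with
\[0<y(E)<\sqrt D,\qquad z(E)>0,\qquad \frac{r(E)}{y(E)}>\frac{|x|}{\sqrt D}.\]
\end{dfn}

By (S1) a witness has $z(E)\leq y(E)^2/2r(E)$. Therefore
\begin{equation}\label{e:witness}
0<z(E)<\frac{D}{2r(E)},\qquad
\frac12\sqrt D\,y(E)<\langle v,E\rangle<\frac32\sqrt D\,y(E).
\end{equation}

\begin{lemma}\label{l:witness}
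Every wall is defined by a class $w$ with
\[0<y(w)<\sqrt D,\qquad 0<z(w)<D/2,\qquad r(w)>xy(w)/\sqrt D.\]
Moreover, either $|r(w)|\leq|x|$ or $0<r(w)<\sqrt D\,r(E)/y(E)$ for some
witness $E$.
\end{lemma}

\begin{proof}
We work at the point $(b,t)$ of the wall, using (S2). The numbers $y(w)$ and
$y(w')$ are positive with sum $\sqrt D$. Equality of slopes reads
\[\frac{z(w)}{y(w)}=\frac{t^2}{2}\Bigl(\frac{r(w)}{y(w)}-\frac{x}{\sqrt D}\Bigr),\]
and likewise for $w'$. The two sides are non-zero because $\bar w$ is not
proportional to $\bar v$. Exchanging $w$ and $w'$ if necessary, we have
$z(w)=-z(w')>0$. Then $r(w)>xy(w)/\sqrt D$ and $r(w')<xy(w')/\sqrt D$. So
$r(w)\geq1$ or $r(w')\leq-1$, and in either case (S1) gives $2z(w)<D$. Also
$r(w)>-|x|$.

Suppose that $r(w)>|x|$, and let $a$ be the semistable object of class $w$. The
sheaf $H^0(a)$ has $r\geq r(w)$ and $y\leq y(w)$. Let $E$ be a torsion-free
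$\mu_\omega$-stable quotient of $H^0(a)$ of minimal slope. The kernel lies in
$\A_b$, so $E$ is a quotient of $a$ in $\A_b$. We have $0<y(E)\leq y(w)$ and
$r(E)/y(E)\geq r(w)/y(w)$. Since $a$ is semistable,
\[\frac{z(E)}{y(E)}\geq\frac{z(w)}{y(w)}+
\frac{t^2}2\Bigl(\frac{r(E)}{y(E)}-\frac{r(w)}{y(w)}\Bigr)>0.\]
So $E$ is the required witness.
\end{proof}

\begin{cor}\label{c:bounded}
Suppose that $\beta$ is rational or that $n=2$. If the witnesses for $v$ have
bounded rank then $v$ has finitely many walls.
\end{cor}

\begin{proof}
For bounded rank the values $y(E)$ lie in finitely many translates of
$\frac1g\Z$, so they are bounded away from $0$. By Lemma \ref{l:witness} the
walls are defined by classes with $\bar w$ bounded. This suffices if $\beta$ is
rational. If $n=2$ then (S1) bounds $\ch_1^\theta(w)^2$ from below. The Hodge
Index Theorem then bounds $\ch_1^\theta(w)$, and only finitely many $w$ remain.
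\end{proof}

\subsection{Counting walls}
In this subsection $\beta$ is rational.

\begin{prop}\label{p:count}
Suppose that $b$ is rational, or that every witness has $r(E)\preceq|x|$. Then
$v$ has at most $CD^{3/2}\log(2+D)$ walls.
\end{prop}

\begin{proof}
Consider the linear form $\xi=2Dr-2x\sqrt D\,y+x^2z$. Both $\xi$ and $z$ vanish
on $v$, and
\[z(w)\xi(w)=\langle v,w\rangle^2-D\cdot D(w)\in N^{-4}\Z\]
for all $\bar w\in\Lambda$. For each wall choose $w$ as in Lemma
\ref{l:witness}. Then $z(w)>0$ and $\xi(w)>x^2z(w)$. The product $z\xi$ takes
the same value on $w$ and $v-w$, so (S1) and Lemma \ref{l:ray} give
\[N^{-4}\leq z(w)\xi(w)\leq D^2/4.\]
Put $\tau=\sqrt{\xi(w)/z(w)}$. If $w_1$ and $w_2$ define distinct walls then,
with the obvious notation,
\[|\xi_1z_2-\xi_2z_1|=2\sqrt D\,|\det(\bar v,\bar w_1,\bar w_2)|\geq2N^{-2}\sqrt D.\]
Hence
\[\Bigl|\frac{\tau_1}{\tau_2}-\frac{\tau_2}{\tau_1}\Bigr|=
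\frac{|\xi_1z_2-\xi_2z_1|}{\sqrt{z_1\xi_1z_2\xi_2}}\geq\frac8{N^2D^{3/2}}.\]
As $D\geq N^{-2}$, the numbers $\log\tau$ are at least $1/(CD^{3/2})$ apart. It
remains to show that $\tau_1/\tau_2\preceq1$.

If $b$ is rational then $z$ and $\xi$ are rational forms on $\Lambda$. By
Gauss's lemma $N^4z\xi=\ell\ell'$, where $\ell$ and $\ell'$ are integral forms
proportional to $z$ and $\xi$. On our classes $1\leq|\ell|,|\ell'|\leq N^4D^2$,
and the claim follows.

If $b$ is irrational then $\tau\geq|x|\geq1$. A witness has
$\langle v,E\rangle\geq N^{-2}$, so $1\preceq y(E)$ by \eqref{e:witness}. Lemma
\ref{l:witness} now gives $|r(w)|\preceq|x|$, and so
\[\tau\leq N^2\xi(w)=N^2\bigl(2Dr(w)-x\sqrt D\,y(w)-x\langle v,w\rangle\bigr)
\preceq|x|.\qedhere\]
\end{proof}

We shall also need the polynomial
\begin{equation}\label{e:P}
P(T)=2Nz_T(v)=N\bigl(x(T-b)^2-2\sqrt D\,(T-b)\bigr)\in\Z[T].
\end{equation}

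\begin{lemma}\label{l:liouville}
Suppose that $b$ is irrational. If $p$ and $q$ are integers, not both zero, and
$|q|\preceq1$, then $|x|^{-1/2}\preceq|p-qb|$.
\end{lemma}

\begin{proof}
We may assume that $q\neq0$. Put $\delta=|p-qb|$. Since $P$ has no rational
root, $1\leq q^2|P(p/q)|\leq N(|x|\delta^2+2\sqrt D\,|q|\delta)$. One of the
last two terms is at least $1/2$.
\end{proof}

\section{Topological Constraints}
Now $X$ is a surface. We represent $\omega$ by a K\"ahler form and $\beta$ by a
harmonic form, and we put $\ee(\lambda)=e^{2\pi i\lambda}$. For matrices,
$|\cdot|$ is the unnormalized Hilbert--Schmidt norm and $\|\cdot\|$ is the
operator norm. Thus the identity matrix of size $r$ has $|I|=\sqrt r$, and
$|ABA'|\leq\|A\|\,|B|\,\|A'\|$. The letter $K$ denotes $i/2\pi$ times the
curvature of a unitary connection. No constant below depends on the rank.

\subsection{Witnesses are almost projectively flat}

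\begin{lemma}\label{l:flat}
There is a constant $C$ with the following property. Let $E$ be a witness of
rank $r\geq CD$ and put $\epsilon=\sqrt{D/r}$. Then $E^{**}$ has a unitary
connection such that every piecewise smooth disc $\Sigma$ mapping to $X$
satisfies
\begin{equation}\label{e:hol}
\Bigl|\hol(\partial\Sigma)-\ee\Bigl(\int_\Sigma\theta\Bigr)I\Bigr|
\leq C\operatorname{Area}(\Sigma)\,\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
The bundle $E^{**}$ is stable, with the same $r$ and $y$ as $E$ and with $z>0$.
Give it the Hermitian--Einstein connection \cite{Don} and put $G=K-\theta I$.
Since $\theta$ is harmonic, $G\wedge\omega$ is a constant multiple of
$\omega^2I$. Integrating the trace shows that the constant is $y/r$. So
$G=(y/r)\omega I+G^-$ with $G^-$ anti-self-dual, and
\[0<2gz(E^{**})=\int_X\tr(G\wedge G)=\frac{gy^2}r-\int_X|G^-|^2.\]
It follows that $\int_X|G|^2\leq2g\epsilon^2$.

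By the Bianchi identity $G$ is covariantly closed, and hence so is
$*G=(2y/r)\omega I-G$. The Weitzenb\"ock formula expresses $\nabla^*\nabla G$
through the Riemann tensor acting on $G$ and the commutators of components of
$K$ with components of $G$. In the commutators we may replace $K$ by $G$. Since
$|[A,B]|\leq2|A||B|$, we obtain
\[d^*d\,|G|^2\leq C(1+|G|)\,|G|^2.\]
Let $m$ be the maximum of $|G|$. Take a ball about a maximum point with radius
$\rho=\rho_0(1+m)^{-1/2}$, where $\rho_0$ is small and fixed. The mean value
inequality \cite[Theorem 9.20]{GT} gives
\[m^2\leq C\rho^{-4}\int_X|G|^2\leq C(1+m)^2\epsilon^2.\]
So $m/(1+m)\leq C\epsilon$. For small $\epsilon$ this implies
$m\leq2C\epsilon$.

Finally, sweep out $\Sigma$ by based loops, starting from the constant loop.
The logarithmic derivative of the holonomy is an integral of unitary conjugates
of the curvature. The scalar part $\theta I$ contributes the factor
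$\ee(\int_\Sigma\theta)$. The norm is unitarily invariant, so the error is at
most $2\pi m\operatorname{Area}(\Sigma)$.
\end{proof}

A sphere $S$ mapping to $X$ is a disc with constant boundary. As $|I|=\sqrt r$,
we get
\begin{equation}\label{e:sphere}
\operatorname{dist}(\theta\cdot S,\Z)\leq C\operatorname{Area}(S)\sqrt D/r.
\end{equation}

\subsection{Passing to a $6$-manifold}

\begin{lemma}\label{l:six}
Suppose that $\beta$ is rational and takes integer values on $\pi_2(X)$, that
$\omega$ vanishes on $\pi_2(X)$, and that $h^3\neq0$. Then there are a closed
oriented $6$-manifold $M$ and a closed $2$-form $\eta$ on $M$, both independent
of $v$, with the following properties.
\begin{enumerate}
\item The periods of $\eta$ are integers and $\int_M\eta^3\neq0$.
\item If $v$ has a witness of rank $r\geq CD$, then $M$ carries a bundle of
rank $r$ with a unitary connection such that $|K-b\eta I|\leq C\epsilon$, where
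$\epsilon=\sqrt{D/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build an almost representation. Put $\Gamma=\pi_1(X)$, composing loops
so that holonomy is multiplicative. Choose a loop $\ell_\gamma$ in each class
$\gamma$, and discs $\Sigma_{\gamma,\gamma'}$ with boundary
$\ell_\gamma\ell_{\gamma'}\ell_{\gamma\gamma'}^{-1}$. By the assumptions on
$\pi_2(X)$,
\[c(\gamma,\gamma')=\int_{\Sigma_{\gamma,\gamma'}}\omega\qquad\text{and}\qquad
c'(\gamma,\gamma')=\ee\Bigl(\int_{\Sigma_{\gamma,\gamma'}}\beta\Bigr)\]
are group cocycles. Up to a sign convention, their classes pull back to
$\omega$ and $\ee(\beta)$ on $X$. By Hopf's theorem
$H_2(X,\Z)\to H_2(\Gamma,\Z)$ is onto. So $[c]=\pm h$ has integer periods and
$[c']^N=1$. Hence $[c']$ comes from $H^2(\Gamma,\Z/N)$. On the corresponding
central extension $\Gamma'$ of $\Gamma$ by $\Z/N$ we can write
$c'(\gamma,\gamma')=\kappa(\gamma\gamma')\kappa(\gamma)^{-1}\kappa(\gamma')^{-1}$
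with $\kappa:\Gamma'\to U(1)$. For $\gamma\in\Gamma'$ put
$\rho(\gamma)=\kappa(\gamma)\hol(\ell_\gamma)\in U(r)$. Then \eqref{e:hol} gives
\begin{equation}\label{e:almost}
|\rho(\gamma)\rho(\gamma')-\ee(bc(\gamma,\gamma'))\rho(\gamma\gamma')|
\leq C\operatorname{Area}(\Sigma_{\gamma,\gamma'})\,\epsilon.
\end{equation}

Next we choose $M$. The groups $\Gamma'$ and $\Gamma$ have the same rational
cohomology. By Thom's theorem \cite{Tho}, rational homology is spanned by
closed oriented manifolds. So there is a map $M\to B\Gamma'$ with
$h^3[M]\neq0$. Take a finite good cover $\{U_i\}$ of $M$ and smooth real
functions $\chi_i$, supported in $U_i$, with $\sum\chi_i^2=1$. The map is given
by constants $\gamma_{ij}\in\Gamma'$ with
$\gamma_{ij}\gamma_{jk}=\gamma_{ik}$. The \v{C}ech cocycle
$c_{ijk}=c(\gamma_{ij},\gamma_{jk})$ represents the pull-back of $[c]$. Define
\[\phi_{ij}=\sum_k\chi_k^2c_{ijk}\ \text{ on }U_i\cap U_j,\qquad
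\alpha_j=\sum_i\chi_i^2\,d\phi_{ij}\ \text{ on }U_j.\]
Then $\phi_{ij}+\phi_{jk}-\phi_{ik}=c_{ijk}$ and
$\alpha_k-\alpha_j=d\phi_{jk}$. So $\eta=d\alpha_j$ is a global form
representing $\pm h$, and (1) holds.

We now construct the bundle. Write $O(\epsilon)$ for a matrix function which,
together with its first derivative, has Hilbert--Schmidt norm at most
$C\epsilon$. Put $u_{ij}=\ee(-b\phi_{ij})\rho(\gamma_{ij})$. Only finitely many
discs are involved, so \eqref{e:almost} gives
$u_{ij}u_{jk}=u_{ik}+O(\epsilon)$. On $U_j$ let $V_j$ be the block column
$(\chi_iu_{ij})_i$. Then
\[V_j^*V_j=I,\qquad V_j^*dV_j=-2\pi i\,b\alpha_jI,\qquad\|dV_j\|\leq C,\]
where the last bound uses $0\leq b<1$. So $p_j=V_jV_j^*$ is an orthogonal
projection of rank $r$, and the induced connection on its image has curvature
\begin{equation}\label{e:pj}
p_j\,dp_j\wedge dp_j=-2\pi i\,b\eta\,p_j.
\end{equation}
On overlaps $V_ju_{jk}=V_k+O(\epsilon)$, and so $p_k=p_j+O(\epsilon)$. Hence
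the self-adjoint function $A=\sum\chi_k^2p_k$ on $M$ equals $p_j+O(\epsilon)$
on $U_j$. For small $\epsilon$ we can form the orthogonal projection
\[p=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-A)^{-1}\,d\zeta.\]
Consider the identity
\[(\zeta-A)^{-1}-(\zeta-p_j)^{-1}=(\zeta-A)^{-1}(A-p_j)(\zeta-p_j)^{-1}.\]
The outer factors on the right and their derivatives are bounded in operator
norm, so $p=p_j+O(\epsilon)$. Therefore $p$ has rank $r$, and \eqref{e:pj}
gives $|p\,dp\wedge dp+2\pi i\,b\eta\,p|\leq C\epsilon$. The image of $p$
satisfies (2).
\end{proof}

\subsection{A bound on the rank}

\begin{prop}\label{p:rank}
Suppose that $\omega$ is not thin, $\beta$ is rational and $b$ is irrational.
Then every witness has $r(E)\preceq|x|$.
\end{prop}

\begin{proof}
We may assume that $r=r(E)$ exceeds both $|x|$ and $CD$. Suppose first that
$\omega\cdot S\neq0$ or $\beta\cdot S\notin\Z$ for some sphere $S$, which we
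fix. Then $N\operatorname{dist}(\theta\cdot S,\Z)=|p-qb|$, where
$q=N\omega\cdot S$ and $(p,q)\neq(0,0)$. Lemma \ref{l:liouville} and
\eqref{e:sphere} give $r\preceq|x|^{1/2}$.

Otherwise Lemma \ref{l:six} applies. Define a linear functional $J$ on real
polynomials of degree at most $3$ by
\[J(T^j)=\int_M\tr(K^j)\wedge\eta^{3-j}.\]
The form $\tr(K^j)$ represents an integral polynomial in the Chern classes, so
$J$ takes integer values on integer polynomials. Put $G=K-b\eta I$ and
\[\delta_j=J\bigl((T-b)^j\bigr)=\int_M\tr(G^j)\wedge\eta^{3-j}.\]
From $|G|\leq C\epsilon$ and $|\tr G|\leq\sqrt r\,|G|$ we get
\[|\delta_1|\preceq1,\qquad|\delta_2|\preceq r^{-1},\qquad
|\delta_3|\preceq r^{-3/2}.\]
By \eqref{e:P}, the integers $k=J(P)$ and $k'=J(TP)$ satisfy
\[k=N(x\delta_2-2\sqrt D\,\delta_1),\qquad
k'-bk=N(x\delta_3-2\sqrt D\,\delta_2).\]
Since $r\geq|x|$, we have $|k|\preceq1$ and $|k'-bk|\preceq r^{-1/2}$. If
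$k\neq0$ then Lemma \ref{l:liouville} gives $r\preceq|x|$.

So suppose that $k=0$. Then $|\delta_1|\preceq|x|/r$. Let $m$ be the non-zero
integer $\int_M\eta^3$. We have $J(T)=brm+\delta_1$ and $y(E)=y_0(E)-br$. Hence
\[Nm\,y(E)=j+N\delta_1,\qquad\text{where } j=Nm\,y_0(E)-NJ(T)\in\Z.\]
In particular $|j|\preceq1$. By \eqref{e:witness}, the number
$B=Nm\langle v,E\rangle\in\frac1N\Z$ is non-zero and $|B|\preceq1$. Moreover
\[|B-j\sqrt D|=N\,|\sqrt D\,\delta_1-mxz(E)|\preceq|x|/r.\]
But $\sqrt D$ is irrational, so $B^2-j^2D$ is a non-zero element of
$N^{-2}\Z$. This forces $1\preceq|B-j\sqrt D|$, and again $r\preceq|x|$.
\end{proof}

\section{Applications}

\subsection{Global finiteness}
Lemma \ref{l:ray} and Propositions \ref{p:count} and \ref{p:rank} together
prove our main result.

\begin{thm}\label{t:main}
Let $X$ be a surface. Suppose that $\omega$ is not thin and $\beta$ is
rational. Then every class $v$ has finitely many walls in
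$\Pi_{\beta,\omega}$. If $D>0$ there are at most $C D^{3/2}\log(2+D)$ of them,
where $C$ depends only on $X$, $\omega$ and $\beta$.
\end{thm}

\begin{cor}\label{c:cases}
In each of the following cases $\omega$ is not thin, and so the theorem applies.
\begin{enumerate}
\item $X$ contains a rational curve, possibly singular.
\item $H^4(\pi_1(X),\Q)=0$. For example, $\pi_1(X)$ is finite.
\item $X$ is obtained from a smooth projective variety $Y$ of dimension at
least $3$ by repeatedly passing to a smooth ample divisor, and $\omega$ is the
restriction of a class $\omega_Y\in H^2(Y,\Q)$ with $\omega_Y^3\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $\omega$ is positive on a sphere. In (2), a class $h$ would have
$h^2=0$, whereas $\omega^2>0$. In (3), the Lefschetz theorem says that
$\pi_1(X)=\pi_1(Y)$ and that $H^2(Y,\Q)\to H^2(X,\Q)$ is injective. So if $h$
exists, it pulls back to $\omega_Y$, and $h^3\neq0$.
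\end{proof}

\subsection{Higher dimensions}

\begin{thm}\label{t:higher}
On a smooth complex projective variety of dimension at least $3$, every class
has finitely many walls for tilt stability in every rational plane.
\end{thm}

\begin{proof}
Otherwise Corollary \ref{c:bounded} gives witnesses $E_1,E_2,\dots$ whose ranks
tend to infinity. Put $\Delta=c_1^2-2r\ch_2$. By the Hodge Index Theorem
\[\Delta(E_i)\,\omega^{n-2}\leq gD(E_i)<gD.\]
We use Langer's restriction theorem \cite[Theorem 5.2]{Lan}: if $H$ is very
ample, $E$ is torsion-free and $\mu_H$-stable, and
$d\geq\Delta(E)H^{n-2}+1$, then $E$ has stable restriction to a general member
of $|dH|$. Take $H$ to be a multiple of $\omega$. One value of $d$ serves for
all $i$, and so does one very general smooth divisor. Restriction does not
change $r$, $y_s$ or $z_s$, so the restricted sheaves are witnesses for the
restricted class. Repeating this, we reach a surface as in Corollary
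\ref{c:cases}(3) with witnesses of unbounded rank. Since $b$ is irrational by
Proposition \ref{p:count}, this contradicts Proposition \ref{p:rank}.
\end{proof}

\subsection{Irrational planes}

\begin{thm}\label{t:real}
Let $X$ be a surface and $\beta\in\NS_\R(X)$. If $v$ has infinitely many walls
in $\Pi_{\beta,\omega}$, then $\theta$ takes integer values on $\pi_2(X)$, and
some class of non-zero square in $\NS(X)$ vanishes on $\pi_2(X)$. In
particular, if $H^4(\pi_1(X),\Q)=0$ then every class has finitely many walls in
every plane.
\end{thm}

\begin{proof}
By Corollary \ref{c:bounded} the witnesses have unbounded rank, so the first
claim follows from \eqref{e:sphere}. Let $V\subset\NS_\Q(X)$ consist of the
classes which vanish on $\pi_2(X)$. A rational linear system with a real
solution has a rational one. So $\theta=\theta_0+\theta_1$ with $\theta_0$
rational and $\theta_1\in V\otimes\R$.

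Suppose that the intersection form vanishes on $V$. For a witness $E$ we then
have
\[gz(E)=\ch_2^{\theta_0}(E)-\theta_1\cdot\ch_1^{\theta_0}(E).\]
The Bogomolov inequality gives $\ch_1^\theta(E)^2\geq2gr(E)z(E)>0$, so
$\ch_1^\theta(E)$ is bounded by the Hodge Index Theorem. For fixed
$\alpha\in V$, the number
$\alpha\cdot\ch_1^{\theta_0}(E)=\alpha\cdot\ch_1^\theta(E)$ is therefore bounded
and has bounded denominator. Hence $\theta_1\cdot\ch_1^{\theta_0}(E)$ takes
finitely many values, and $z(E)$ lies in a closed discrete subset of $\R$. This
contradicts $0<z(E)<D/2r(E)$.
\end{proof}

\section{Examples and Counterexamples}

\subsection{The count is sharp}

\begin{prop}
Let $X$ be a K3 surface with $\NS(X)=\Z\omega$ and $\omega^2=2$. Let $v$ be the
class of $\mathcal I_Z(k\omega)$, where $Z$ has length $k^2$, so that $D=k^2$.
For large $k$ there are at least $C^{-1}D^{3/2}\log D$ walls for $v$ in
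$\Pi_{0,\omega}$.
\end{prop}

\begin{proof}
Here $\bar v=(1,k,0)$ and $b=0$. Every integer triple is $\bar w$ for some
class $w$, whose Mukai vector has square $2(D(w)-r(w)^2)$. Up to rescaling the
imaginary part, the point $(s,t)$ is the stability condition of \cite{Br} with
parameters $(s\omega,\sqrt{t^2+1}\,\omega)$. For a generic stability condition
in Bridgeland's component, every non-zero Mukai vector of non-negative square
is the class of a semistable object \cite[Theorem 2.15]{BM}. Semistability is a
closed condition, so this holds at every $(s,t)$.

Consider the integer triples $\bar w=(r,y,z)$ with
\[1\leq r\leq\sqrt k,\qquad k/3\leq y\leq2k/3,\qquad1\leq z\leq k^2/36r.\]
Both $D(w)$ and $D(v-w)$ are at least $k^2/18$, which exceeds $r^2$ for large
$k$. So $w$ defines a wall, and it meets $s=0$ at $t^2=2kz/(rk-y)$. Distinct
triples for which $z$ and $rk-y$ are coprime give distinct walls.

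Fix $r$, and let $L_1$ and $L_2$ be the numbers of values of $y$ and $z$. The
number of pairs which are not coprime is at most $\sum(L_1/p+1)L_2/p$, summed
over the primes $p\leq k^2$. Since $\sum p^{-2}<0.46$, this is less than
$L_1L_2/2$ for large $k$. So each $r$ contributes at least $k^3/(Cr)$ walls,
and we sum over $r$.
\end{proof}

\subsection{Split polarizations}
The next lemma adapts the construction of walls from pairs of semi-homogeneous
bundles in \cite{YY}.

\begin{lemma}\label{l:pell}
Suppose there is an integer $k$ such that, for all coprime $p$ and $q$ with $q$
odd, $X$ carries a bundle of rank $kq^2$ with a unitary connection satisfying
$K=(p/q)\omega I$. Then some class has infinitely many walls in
$\Pi_{0,\omega}$. If such bundles exist for all $q\neq0$, then every class $v$
with $\ch(v)\in\Q[\omega]$, $D>0$ and $\sqrt D\notin\Q$ has a positive multiple
with infinitely many walls.
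\end{lemma}

\begin{proof}
Each of these bundles is holomorphic and Hermitian--Einstein. It is therefore a
direct sum of stable bundles with $D=0$, and (S3) applies to it. Identify a
class in $\Q[\omega]$ with the matrix
$S=\left(\begin{smallmatrix}r&y_0\\y_0&2z_0\end{smallmatrix}\right)$, which has
determinant $-D$. The bundle of slope $p/q$ has matrix $k\ell\ell^T$, where
$\ell=(q,p)^T$. We denote it by $E_\ell$.

Suppose that $v$ has matrix $S=m\ell\ell^T-m'\ell'\ell'^T$, where $m$ and $m'$
are positive integers, $\ell$ and $\ell'$ are primitive, and $D$ is not a
square. For the first claim take $m=2$, $m'=1$, $\ell=(1,0)^T$ and
$\ell'=(1,-1)^T$, so that $D=2$. For the second, diagonalization shows that a
positive multiple of the given class has this form.

Pell's equation gives a hyperbolic $A\in SL_2(\Z)$ with $ASA^T=S$, and we may
take $A\equiv I$ modulo $2$. The slopes of its eigenlines are the two
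irrational roots of $z_s(v)=0$. Inverting $A$ if necessary, we may assume that
the attracting root $b$ has $y_b(v)=\sqrt D$. For large $j$ the objects
\[a=E_{A^j\ell}^{\oplus m},\qquad a'=E_{A^j\ell'}^{\oplus m'}[1]\]
have classes with sum $kv$. The slopes $\mu$ and $\mu'$ of the two bundles are
distinct and tend to $b$. For $s$ between them, $y_s(a)$ and $y_s(a')$ have the
same sign, and their sum $ky_s(v)$ is positive. So both objects are semistable
in $\A_s$. On the semicircle with ends $\mu$ and $\mu'$, both have
$\nu_{s,t}=(\mu+\mu')/2-s$. These semicircles are walls for $kv$, and their
radii tend to $0$.
\end{proof}

\begin{prop}\label{p:split}
If $\omega$ is split then both conclusions of Lemma \ref{l:pell} hold.
\end{prop}

\begin{proof}
On an \'etale cover $X'$ of degree $d$, write
$k_0\omega=a_1\cup a_2+a_3\cup a_4$ with $k_0\geq1$ and integral $a_i$. The
pairs $(a_1,a_2)$ and $(a_3,a_4)$ define smooth maps from $X'$ to a real
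$2$-torus. For $q>0$ the torus carries a projectively flat unitary bundle of
rank $k_0q$ and degree $p$. The tensor product of its two pull-backs has
$K=\omega'I$ with $[\omega']=(p/q)[\omega]$. After adding a scalar $1$-form to
the connection we have $K=(p/q)\omega I$. The direct image on $X$ has the same
curvature and rank $dk_0^2q^2$.
\end{proof}

\subsection{Products of curves}
On a product of curves of positive genus every polarization is thin. Here the
answer depends on the polarization, and finiteness needs a second argument.

\begin{prop}\label{p:product}
Let $C_1\times C_2$ be a finite \'etale cover of $X$, where both curves have
positive genus. Let $e$ be the rank of the K\"unneth component
$\phi\in H^1(C_1,\Q)\otimes H^1(C_2,\Q)$ of the pull-back of $\omega$.
\begin{enumerate}
\item If $e\leq4$ then $\omega$ is split.
\item If $e\geq5$ then every class has finitely many walls in every rational
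plane $\Pi_{\beta,\omega}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\omega=m_1f_1+\phi+m_2f_2$, where $f_i$ is the point class of $C_i$
and $m_i>0$. Every rational multiple of $f_i$ is a product of two classes of
degree $1$. Let $V_i$ be the smallest subspaces with $\phi\in V_1\otimes V_2$.
They are Hodge substructures, so the cup products
$\lambda_i:\bigwedge^2V_i\to\Q$ are non-degenerate. In particular $e$ is even.
The case $e=0$ is clear.

Choose bases in which $\phi$ is the identity matrix. If $\sigma$ is an
invertible rational skew matrix of size $e$, then
\[\begin{pmatrix}\sigma&I\\-I&-\sigma^{-1}\end{pmatrix}\]
has rank $e$. It therefore defines a sum of $e/2$ decomposable elements of
$\bigwedge^2(V_1\oplus V_2)$. Its image in cohomology is
$\lambda_1(\sigma)f_1+\phi-\lambda_2(\sigma^{-1})f_2$. If $e=2$, we choose
$\lambda_1(\sigma)=m_1$ and add a multiple of $f_2$.

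If $e=4$ then $\lambda(\sigma)=-\Pf(\sigma)\lambda_2(\sigma^{-1})$ is a
non-zero linear form in $\sigma$. We must solve
\[\lambda_1(\sigma)=m_1,\qquad\lambda(\sigma)=m_2\Pf(\sigma)\neq0.\]
The Pfaffian is a quadratic form of Witt index $3$ on $\Q^6$. Its restriction
to $\ker\lambda_1$ is therefore isotropic, and it is non-degenerate because
$\lambda_1$ is. So the two equations define an irreducible quadric in the
affine hyperplane $\lambda_1=m_1$, with a smooth rational point at infinity.
Its rational points are Zariski dense. As the quadric is not contained in
$\lambda=0$, one of them has $\lambda\neq0$.

(2) Fix $v$, and allow the constants to depend on it. By Proposition
\ref{p:count} we may assume that $b$ is irrational. By Corollary
\ref{c:bounded} it is enough to bound the rank $r$ of a witness. Choose loops
$\alpha_1,\dots,\alpha_5$ in $C_1$ and $\alpha'_1,\dots,\alpha'_5$ in $C_2$
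such that $\omega$ has degree $k\delta_{ij}$ on the torus
$\alpha_i\times\alpha'_j$, with $k\neq0$. Replacing the loops by powers, we may
assume that $\beta$ has integer degree on these tori. By Lemma \ref{l:flat},
the holonomies $U_i$ and $V_j$ of these loops satisfy
\[|U_iV_jU_i^{-1}-\zeta^{\delta_{ij}}V_j|\leq Cr^{-1/2},\qquad\zeta=\ee(\pm kb).\]
For $m\in\{1,\dots,L\}^5$ put $W_m=r^{-1/2}V_1^{m_1}\cdots V_5^{m_5}$. This is
a unit vector in the Hilbert space of $r\times r$ matrices, and
\[|\operatorname{Ad}(U_i)W_m-\zeta^{m_i}W_m|\leq CL/r.\]
Since $b$ is a quadratic irrational, there is $c>0$ such that the points
$\zeta,\dots,\zeta^L$ are at least $3c/L$ apart. Let $Q_{i,l}$ be the spectral
projection of the unitary operator $\operatorname{Ad}(U_i)$ for the eigenvalues
within $c/L$ of $\zeta^l$. For fixed $i$ these projections are mutually
orthogonal, and
\[|(1-Q_{i,m_i})W_m|\leq CL^2/cr.\]
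Take $L=\lfloor c'\sqrt r\rfloor$, with $c'>0$ so small that this is at most
$1/10$. Then $T_m=Q_{5,m_5}\cdots Q_{1,m_1}$ has $|T_mW_m|\geq1/2$, and so
$\tr(T_m^*T_m)\geq1/4$. Summing over $m_5,\dots,m_1$ in turn gives
$\sum_mT_m^*T_m\leq1$. Taking traces, $L^5/4\leq r^2$. This bounds $r$.
\end{proof}

\begin{example}
Let $X=C_1\times C_1$, where $C_1$ has genus at least $3$. For
$\omega=f_1+f_2$ some class has infinitely many walls. Now let $\omega$ be the
diagonal plus a large multiple of $f_1+f_2$. Then $e\geq6$, so every class has
finitely many walls in every rational plane, although $\omega$ is thin.
\end{example}

\subsection{A classification}

\begin{thm}\label{t:class}
Suppose that $X$ is not of general type, or has virtually abelian fundamental
group, or has a product of curves as a finite \'etale cover. Then some class
has infinitely many walls in some rational plane $\Pi_{\beta,\omega}$ if and
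only if $\omega$ is split. If $X$ is not of general type, this happens if and
only if $X$ contains no rational curve.
\end{thm}

\begin{proof}
A split polarization gives infinitely many walls by Proposition \ref{p:split}.
Conversely, suppose that some class has infinitely many walls. By Theorem
\ref{t:main}, $\omega$ is thin, and in particular $X$ contains no rational
curve.

If a finite cover has fundamental group $\Z^m$, then $h$ gives an element of
$\bigwedge^2\Q^m$ with zero cube. Such an element is a sum of two decomposable
ones, so $\omega$ is split. If a product of curves covers $X$, then both curves
have positive genus, and $\omega$ is split by Proposition \ref{p:product}.

It remains to show that $\omega$ is split whenever $X$ is not of general type
and contains no rational curve. Such a surface is minimal and not ruled. It is
not a K3 or Enriques surface, since these contain rational curves \cite{MM}. So
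it is abelian, or it has an elliptic fibration whose fibres are all multiples
of smooth curves. In the second case a finite \'etale cover is the product of
an elliptic curve with a curve of positive genus \cite[Chapter VI]{Bea}, and
then $e\leq2$. In both cases $\omega$ is split.
\end{proof}

\subsection{Accumulation without splitting}

\begin{prop}
There is a polarized surface $(X,\omega)$ such that $\omega$ is not split and
some class has infinitely many walls in $\Pi_{0,\omega}$.
\end{prop}

\begin{proof}
Let $Y\to B$ be the universal principally polarized abelian surface with
quaternionic multiplication over a compact Shimura curve $B=\mathbb H/\Gamma_0$
of sufficiently high level. As a real manifold,
$Y=(\mathbb H\times\R^4)/(\Z^4\rtimes\Gamma_0)$. Here $\Gamma_0$ preserves a
unimodular alternating form $\psi$ on $\Z^4$. It acts by multiplication in a
division algebra, so no non-trivial element has eigenvalue $1$.

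Let $\Theta$ be the symmetric line bundle, trivial along the zero section,
which induces twice the polarization. Its class is represented by the constant
form $2\psi$. It is nef and relatively ample. Its degree on a multisection is a
positive multiple of the N\'eron--Tate height. The geometric generic fibre is
simple and non-constant, so this height vanishes only on the countably many
torsion multisections \cite[Chapter 6]{Lang}. Let $X\subset Y$ be a smooth very
ample divisor containing none of them. Then $\Theta^2\cdot X>0$, because
$\Theta$ is nef and $X$ minus a small multiple of a fibre is ample. So
$\omega=\Theta|_X$ is ample by the Nakai criterion.

By the Lefschetz theorem $\pi_1(X)=\Z^4\rtimes\Gamma_0$. On any finite \'etale
cover of $X$, all of $H^1$ is therefore pulled back from a cover of $B$. Since
$\omega^2>0$, the class $\omega$ is not split.

Let $q$ be odd and prime to $p$. The universal cover of $Y$ carries a line
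bundle with $K=(p/q)2\psi$. The group $\Gamma_0$ acts on it, and $\Z^4$ acts
projectively with multiplier $\ee(\pm p\psi(u,u')/q)$. The Heisenberg
representation with the inverse multiplier has dimension $q^2$. As $q$ is odd,
it carries a compatible linear action of $Sp_4(\Z/q)$, the Weil representation
\cite{CMS}. The tensor product descends to a bundle of rank $q^2$ on $Y$.
Restrict it to $X$, adjust the connection by a scalar $1$-form, and apply Lemma
\ref{l:pell}.
\end{proof}

This example also shows that the condition $\omega_Y^3\neq0$ cannot be dropped
from Corollary \ref{c:cases}(3).

\subsection{A Question}
The rational planes which remain open come from thin polarizations on surfaces
of general type, such as the canonical class of a fake projective plane. By
Lemma \ref{l:pell}, a proof of finiteness there would have to exclude certain
families of projective unitary representations of the fundamental group. Our
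criteria in both directions are topological, which suggests the following.

\begin{question}
For thin $\omega$, does the existence of a class with infinitely many walls in
$\Pi_{0,\omega}$ depend only on the pair $(\pi_1(X),h)$?
\end{question}

\end{document}
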